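# Aging in randomly pinned finite-dimensional systems survives only at the glass transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that a randomly pinned glass former ages forever in a whole region of its phase diagram. Cammarota and Biroli argued that in finite dimensions this region shrinks to the random pinning glass transition line. We prove this for every lattice model with finitely many states per site and bounded finite-range interactions, in any dimension $d\ge2$ and at any positive temperature. After a quench, local observables equilibrate at every pinned fraction $c$. The two iterated long-time limits of the correlation function are the right and left limits in $c$ of the equilibrium overlap, so aging persists exactly where the overlap jumps. Near a jump at $c_K$, the relaxation time after a quench diverges only on the glass side, and the equilibrium decorrelation time only on the liquid side. Both are at most $\exp(\mathrm{const}\,|c-c_K|^{-(d-1)})$. The values of $c$ at which relaxation takes longer than $t$ have measure $O((\log t)^{-1/(d-1)})$, and this exponent is optimal.

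## Introduction

A supercooled liquid falls out of equilibrium long before the temperature at which an ideal glass transition might occur. Random pinning offers a way around this obstacle. Freezing a fraction $c$ of an equilibrium configuration is predicted to induce a Random Pinning Glass Transition (RPGT), at which the equilibrium overlap jumps [1,2]. Simulations have reported signatures of such a transition [3].

Cammarota and Biroli [4] studied quenches in the pinned spherical $p$-spin model and found everlasting aging between two dynamical lines. Their main claim concerned finite dimensions: aging should stop everywhere except on the RPGT line, and it should stop in different ways on the two sides. They based this on a nucleation argument within Random First Order Transition theory. To our knowledge it has not been proved.

Existing theorems do not settle the question. Holley's free-energy method [5] shows that translation-invariant limits of the dynamics are Gibbs states, but it does not select one. The locally stationary distributions of [6] likewise need further input to identify the state reached. Montanari and Semerjian [7] bounded the equilibrium relaxation time in terms of the point-to-set length. El Alaoui and Montanari [8] showed that on amenable graphs, for almost every fraction of revealed spins, marginals can be approximated by a local algorithm. These last two works do not treat relaxation after a quench.

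Here we prove the prediction of [4] for lattice models, with no assumption on their free-energy landscape. We also determine what happens on the line itself and bound the time scales on both sides. We do not assume or prove that a given model has an RPGT: the results hold whether or not it does.

The main idea is that a configuration with small excess free energy carries little information about *which* of its spins are pinned. The free spins must then look like the pinned ones, and the pinned ones are in equilibrium by construction.

## Randomly pinned lattice models and dynamical protocols

The spins $s_x$, $x\in\mathbb Z^d$, $d\ge2$, take values in a finite set $S$. The energy is
$$\beta H=\sum_X\Phi_X(s),\qquad |\Phi_X|\le M,$$
where $X$ runs over sets of diameter at most $R$ in the sup norm. The couplings $J=(\Phi_X)$ may be deterministic or random.

Given $J$, the reference configuration $\bar s$ is drawn from a Gibbs measure. We assume only that the joint law of $(J,\bar s)$ is translation invariant. The letter $K$ denotes constants that depend only on $d,|S|,R,M$. We write $\Lambda_n=[-n,n]^d$ and
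$$h(t)=K\,[\log(2+t)]^{-1/(d-1)},$$
with $K$ sufficiently large.

Attach independent uniform labels $U_x\in[0,1]$ to the sites. For $0<c<1$, the spins in $P=P_c=\{x:U_x\le c\}$ are fixed at their values in $\bar s$. Every other spin is redrawn from its conditional Boltzmann law at the rings of a rate-one Poisson clock. As in [4], there are two protocols.

*Equilibrium dynamics:* $s(0)=\bar s$.

*Quench dynamics:* the free spins start from a configuration $\zeta$. The pair $(J,\zeta)$ is translation invariant, and $\zeta$ is independent of $\bar s$ given $J$. Independent uniform spins, which describe a quench from infinite temperature, are one example.

Let $\mathbb E_0$ be the average over all randomness, conditioned on the origin being free. Let $e(s)\in\mathbb R^S$ be the unit vector indicating the value of $s_0$, so that $e(s)\cdot e(s')=\mathbf 1\{s_0=s'_0\}$. After a quench we study
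$$C(t+\tau,t)=\mathbb E_0[e(s(t+\tau))\cdot e(s(t))],\qquad \overline C(t)=\mathbb E_0[e(s(t))\cdot e(\bar s)].$$
For the equilibrium protocol we write $C_{\rm eq}(\tau)=\mathbb E_0[e(s(\tau))\cdot e(\bar s)]$.

Let $Y_c$ record the positions and values of all pins other than the origin. The static overlap is
$$q(c)=\mathbb E|m_c|^2,\qquad m_c=\mathbb E[e(\bar s)\mid J,Y_c].$$
For $c'<c$, the set $P_{c'}$ is an independent thinning of $P_c$. Hence $m_{c'}=\mathbb E[m_c\mid J,Y_{c'}]$, and
$$\mathbb E[m_c\cdot m_{c'}]=q(c'),\qquad \mathbb E|m_c-m_{c'}|^2=q(c)-q(c').\tag{1}$$
So $q$ is non-decreasing. By martingale convergence, it is the supremum of the polynomials in $c$ obtained by keeping only the pins in a finite box. It is therefore left-continuous. An RPGT is a point at which
$$\Delta(c)=q(c+)-q(c)>0 .$$
At each temperature there are at most countably many such points.

We write $D$ for relative entropy, $I$ for mutual information and $\|\cdot\|$ for total variation distance. Pinsker's inequality reads $2\|\mu-\nu\|^2\le D(\mu|\nu)$. We use two standard properties of the dynamics [9–11].

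*Finite speed of propagation.* Let $s^\Lambda(t)$ use the same updates and initial spins in a box $\Lambda$, with the exterior frozen at $\bar s$. A discrepancy at $x$ requires a time-ordered chain of at least $k=\lfloor \mathrm{dist}(x,\Lambda^c)/R\rfloor$ rings, at sites successively within distance $R$. Counting chains gives
$$\mathbb P\big(s_x(u)\ne s^\Lambda_x(u)\text{ for some }u\le t\big)\le (Kt/k)^k.\tag{2}$$
This is uniform in the couplings, the pins, the initial condition and the frozen exterior.

*Relaxation of a block.* Let $\pi$ be the Boltzmann law of any set of spins in a cube of side $\ell$, with all other spins fixed. Let $\mathcal E$ be its Dirichlet form and $\gamma$ its spectral gap. Then
$$\gamma\ge e^{-K\ell^{d-1}},\qquad \mathrm{Ent}_\pi(g^2)\le e^{K\ell^{d-1}}\mathcal E(g,g).\tag{3}$$
The first bound is the canonical path estimate. One changes the spins in lexicographic order, and only $K\ell^{d-1}$ interactions connect the changed spins to the unchanged ones. The second follows from $\mathrm{Ent}_\pi(g^2)\le(2+\log(1/\pi_{\min}))\mathrm{Var}_\pi(g)$ and $\pi_{\min}\ge e^{-K\ell^d}$.

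## Equilibrium dynamics

The equilibrium correlation function is controlled by the behavior of $q$ just to the *right* of $c$. The proof combines the boundary-information estimate of [8] with a length–time comparison of the kind made in [7].

**Proposition 1.** *The function $C_{\rm eq}$ is non-increasing, and for $0<\delta\le1-c$,*
$$0\le C_{\rm eq}(\tau)-q(c+)\le q(c+\delta)-q(c+)+h(\tau)/\delta .\tag{4}$$
*In particular $C_{\rm eq}(\tau)\to q(c+)$.*

*Proof.* Define the cavity overlap
$$q_L(c)=\mathbb E\big|\mathbb E[e(\bar s)\mid J,Y_c,\bar s_{\Lambda_L^c}]\big|^2\ge q(c).$$
It decreases with $L$ and is a non-decreasing polynomial in $c$. Its continuity gives $q_L(c)\ge q(c+)$.

Take $\Lambda=\Lambda_L$. Differentiating conditional entropies with respect to $c$ gives the area identity
$$I(\bar s_\Lambda;\bar s_{\Lambda^c}\mid J)=\int_0^1dc\sum_{x\in\Lambda}I(\bar s_x;\bar s_{\Lambda^c}\mid J,\text{ pins in }\Lambda\setminus\{x\}).$$
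The left side is at most $KL^{d-1}$, because the exterior acts only through a layer of thickness $R$.

Let $m'$ and $m''$ be the conditional laws of $\bar s_x$ in the summand, with and without knowledge of $\bar s_{\Lambda^c}$. By Pinsker's inequality the summand is at least
$$\tfrac12\mathbb E|m'-m''|^2=\tfrac12\big(\mathbb E|m'|^2-\mathbb E|m''|^2\big)\ge\tfrac12\big(q_{2L}(c)-q(c)\big).$$
The last step uses $\Lambda\subset x+\Lambda_{2L}$. Thus $\int_0^1(q_L-q)\,dc\le K/L$. Restricting the integral to $[c,c+\delta]$ gives
$$q(c+)\le q_L(c)\le q(c+\delta)+K/(\delta L).\tag{5}$$

Now run the dynamics in $\Lambda_n$, $n\ge L$, and condition on the couplings, the pins and the exterior. The process is stationary and reversible, with generator $-\mathcal A$. Let $\mathcal A_L\le\mathcal A$ be the part that updates $\Lambda_L$, and let $\gamma$ bound its gap from below. Let $\Pi_L$ be the conditional expectation given the spins outside $\Lambda_L$.

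For each component $f$ of $e$, operator monotonicity of the inverse gives
$$\langle f\rangle^2\le\langle f,e^{-\tau\mathcal A}f\rangle\le\langle f,(1+\tau\mathcal A_L)^{-1}f\rangle\le\langle(\Pi_Lf)^2\rangle+\frac{\langle f^2\rangle}{1+\tau\gamma}.$$
The quantity $\langle f,e^{-\tau\mathcal A}f\rangle$ is non-increasing in $\tau$. Sum over the components, average, and let $n\to\infty$ using (2). This yields
$$q(c+)\le C_{\rm eq}(\tau)\le q_L(c)+\big(1+\tau e^{-KL^{d-1}}\big)^{-1}.$$
Choose $L$ so that $KL^{d-1}\simeq\frac12\log\tau$ and use (5). ∎

We record one identity for later. Let $G_\tau(s)=\mathbb E[e(s(\tau))\mid s(0)=s]$, at fixed couplings and pinned set. Reversibility gives $\mathbb E_0|G_\tau(\bar s)|^2=C_{\rm eq}(2\tau)$, and stationarity gives $\mathbb E_0[G_\tau(\bar s)\cdot m_c]=q(c)$. Both relations hold in a finite box and pass to the limit by (2). Therefore
$$\mathbb E_0|G_\tau(\bar s)-m_c|^2=C_{\rm eq}(2\tau)-q(c).\tag{6}$$

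## Non-equilibrium dynamics

### Decay of the free energy

We start with a quantitative form of Holley's argument. Fix the couplings, the pins and the exterior of $\Lambda=\Lambda_n$. Let $\pi$ be the Boltzmann law of the free spins in $\Lambda$, and $\nu_t$ their law at time $t$.

**Lemma 1.** *For every $t$, all sufficiently large $n$ and any initial law, $D(\nu_t|\pi)\le h(t)|\Lambda|$.*

*Proof.* Cut $\Lambda$ by walls of thickness $R$ and spacing $\ell>R$. They contain a set $W$ of at most $K|\Lambda|/\ell$ free sites.

Every configuration of $W$ has $\pi$-probability at least $e^{-K|W|}$. The marginals on $W$ therefore contribute at most $K|\Lambda|/\ell$ to $D(\nu_t|\pi)$. Given the spins in $W$, the measure $\pi$ is a product over cubes. The chain rule, tensorization of entropy and (3) then give, with $f_t=\nu_t/\pi$,
$$D(\nu_t|\pi)\le K|\Lambda|/\ell+e^{K\ell^{d-1}}\mathcal E(\sqrt{f_t},\sqrt{f_t}).$$
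We also have $\partial_tD=-\mathcal E(f_t,\log f_t)\le-4\mathcal E(\sqrt{f_t},\sqrt{f_t})$ and $D(\nu_0|\pi)\le K|\Lambda|$. Integrating,
$$D(\nu_t|\pi)/|\Lambda|\le K/\ell+K\exp\big(-4te^{-K\ell^{d-1}}\big).$$
Choose $K\ell^{d-1}\simeq\frac12\log t$. Bounded times are covered by the constant in $h$. ∎

### The pinned set becomes invisible

We will need to restart the dynamics at a later time, so we allow a more general setting than the quench. Let $\omega$ be a collection of random variables that includes $J$. We require three things:

- Given $\omega$, the configuration $\bar s$ is still Gibbs, and $P$ is independent of $(\omega,\bar s)$.
- The initial configuration agrees with $\bar s$ on $P$, and $(\omega,\bar s,P,s(0))$ is translation invariant.
- The subsequent updates are independent of all these variables.

For a quench, $\omega=(J,\zeta)$.

**Lemma 2.** *Let $Z=(\omega,s^\Lambda(t))$, including the frozen exterior. For large $n$,*
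$$I(P\cap\Lambda\,;Z)\le h(t)|\Lambda|.\tag{7}$$

*Proof.* Put $\bar Z=(\omega,\bar s)$. The pairs $(P\cap\Lambda,Z)$ and $(P\cap\Lambda,\bar Z)$ contain the same frozen data: $\omega$, the exterior, and the positions and values of the pins in $\Lambda$. Given these data, the remaining spins have law $\nu_t$ in the first pair and $\pi$ in the second. By Lemma 1, the relative entropy of the two pairs is at most $h(t)|\Lambda|$.

In the second pair, $P\cap\Lambda$ and $\bar Z$ are independent. The same relative entropy therefore equals
$$I(P\cap\Lambda;Z)+D(\mathrm{Law}\,Z\,|\,\mathrm{Law}\,\bar Z),$$
and the last term is non-negative. ∎

**Theorem 1.** *Let $0<c<1$.*

*(a) In the general setting, for every cube $B$,*
$$\big\|\mathrm{Law}(\omega,P\cap B,s_B(t))-\mathrm{Law}(\omega,P\cap B,\bar s_B)\big\|\le\sqrt{2|B|\,c^{-|B|}\,h(t)}.\tag{8}$$

*(b) After a quench, for $0<\delta\le c$,*
$$|\overline C(t)-q(c)|\le\sqrt{2\,[q(c)-q(c-\delta)]}+\sqrt{\frac{h(t)}{\min(\delta,1-c)}}.\tag{9}$$
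*In particular $\overline C(t)\to q(c)$ for every $c$.*

In contrast with (4), the bound (9) involves $q$ only to the *left* of $c$.

*Proof of (a).* Pack $\Lambda_n$ with disjoint translates $B'$ of $B$, at distance at least $\sqrt n$ from the boundary and covering a fraction $1-o(1)$ of the box. The sets $P\cap B'$ are independent, so
$$\sum_{B'}I(P\cap B';Z)\le I(P\cap\Lambda;Z).$$
By (7), some translate has $I':=I(P\cap B';Z)\le(1+o(1))|B|h(t)$.

Let $\rho$ be the law of $(\omega,s^\Lambda_{B'}(t))$, and $\bar\rho$ the law of $(\omega,\bar s_{B'})$. By Pinsker's inequality, the law of $(P\cap B',\omega,s^\Lambda_{B'}(t))$ is within $\sqrt{I'/2}$ of $\mathrm{Law}(P\cap B')\otimes\rho$.

The event $B'\subset P$ has probability $c^{|B|}$. Conditioned on it, $(\omega,s^\Lambda_{B'}(t))$ has law exactly $\bar\rho$. Hence $c^{|B|}D(\bar\rho|\rho)\le I'$, and $\|\rho-\bar\rho\|\le\sqrt{c^{-|B|}I'/2}$.

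Add the two errors and use (2) to replace $s^\Lambda$ by $s$. Translate $B'$ back to $B$ and let $n\to\infty$. ∎

*Proof of (b).* We reveal most of the pinned set and test whether the remaining pins can be distinguished from free spins. Put $c'=c-\delta$, $P'=P_{c'}\cap\Lambda$ and $p_x=\mathbf 1\{x\in P_c\}$.

Given $P'$, the variables $p_x$ are independent. Given $P_c\cap\Lambda$, the set $P'$ is independent of $Z$. Therefore
$$\sum_{x\in\Lambda}I(p_x;Z\mid P')\le I(P_c\cap\Lambda;Z\mid P')\le I(P_c\cap\Lambda;Z)\le h(t)|\Lambda|.$$
Choose $x$ at distance at least $\sqrt n$ from the boundary with $I(p_x;Z\mid P')\le(1+o(1))h(t)$.

Let $\rho_1$, $\rho_0$ and $\rho$ be the laws of $(Z,P')$ conditioned on $x\in P_c\setminus P_{c'}$, on $x\notin P_c$ and on $x\notin P_{c'}$, respectively. Given $x\notin P_{c'}$, the variable $p_x$ is independent of $P'$. So
$$I(p_x;Z\mid P')=\delta\,D(\rho_1|\rho)+(1-c)\,D(\rho_0|\rho)\ge\min(\delta,1-c)\,\|\rho_1-\rho_0\|^2 ,$$
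by Pinsker's inequality and the triangle inequality.

Let $a$ be a probability vector on $S$ that depends on $J$ and on the part of $Y_{c'}$ in a fixed box. Consider the observable $a\cdot e(s^\Lambda(t))$, translated to $x$. It lies in $[0,1]$. It is a function of $(Z,P')$, because the values of the pins can be read from $Z$.

Under $\rho_1$ the spin at $x$ is pinned, so the mean of this observable is $\mathbb E[a\cdot e(\bar s)]$. Under $\rho_0$ its mean is $\mathbb E_0[a\cdot e(s(t))]+o(1)$, by (2). Let $n\to\infty$, and then let $a$ approach $m_{c'}$ in $L^1$. We obtain
$$\big|\mathbb E_0[m_{c'}\cdot e(s(t))]-q(c')\big|\le\sqrt{h(t)/\min(\delta,1-c)}.\tag{10}$$

The quenched trajectory depends on $\bar s$ only through the pins. Hence
$$\overline C(t)=\mathbb E_0[m_c\cdot e(s(t))].\tag{11}$$
Together with (1), this gives
$$\overline C(t)-q(c)=\mathbb E_0\big[(m_c-m_{c'})\cdot(e(s(t))-m_c)\big]+\mathbb E_0[m_{c'}\cdot e(s(t))]-q(c').$$
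Since $|e-m_c|^2\le2$, the Cauchy–Schwarz inequality, (1) and (10) prove (9). Finally, let $t\to\infty$ and then $\delta\to0$, using the left-continuity of $q$. ∎

We will use (8) in the following form. Let $a(\omega,Y_c)$ be bounded and measurable. Let $f(J,P,s)$ be a uniform limit of bounded functions that depend on $(P,s)$ only in finite boxes. Then
$$\mathbb E_0[a\,f(s(t))]\longrightarrow\mathbb E_0[a\,f(\bar s)].\tag{12}$$
To see this, approximate $a$ in $L^1$ by a function of $\omega$ and of the pins in a box, and apply (8). By (2), the components of $G_\tau$ are admissible functions $f$, uniformly for bounded $\tau$.

### When aging is interrupted

We measure aging at time $t$ by
$$A(t)=\sup_{\tau\ge0}|C(t+\tau,t)-C_{\rm eq}(\tau)|,$$
and say that it is *interrupted* if $A(t)\to0$. The supremum includes lags much longer than the age of the system.

**Theorem 2.** *After a quench, for every $0<c<1$ and every $t,\tau\ge0$,*
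$$\lim_{t'\to\infty}C(t'+\tau,t')=C_{\rm eq}(\tau),\qquad\lim_{\tau'\to\infty}C(t+\tau',t)=\overline C(t).\tag{13}$$
*Consequently*
$$\lim_{\tau\to\infty}\lim_{t\to\infty}C(t+\tau,t)=q(c+),\qquad\lim_{t\to\infty}\lim_{\tau\to\infty}C(t+\tau,t)=q(c).\tag{14}$$
*Moreover,*
$$\Delta(c)\le\liminf_{t\to\infty}A(t)\le\limsup_{t\to\infty}A(t)\le\Delta(c)+\sqrt{\Delta(c)}.\tag{15}$$
*Thus aging is interrupted if and only if $c$ is not an RPGT.*

*Proof.* By the Markov property, $C(t+\tau,t)=\mathbb E_0[e(s(t))\cdot G_\tau(s(t))]$. The first limit in (13) follows from (12), uniformly for bounded $\tau$.

For the second limit, restart the process at time $t$. Let $\omega$ consist of $J$, $\zeta$, and all clocks and update variables up to time $t$. This choice satisfies the three requirements of the general setting. When the origin is free, $e(s(t))$ is a function of $(\omega,Y_c)$. We may therefore use it as $a$ in (12), which gives
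$$C(t+\tau,t)\to\mathbb E_0[e(s(t))\cdot e(\bar s)]=\overline C(t).$$

Proposition 1 and Theorem 1(b) now give (14). Also $A(t)\ge|\overline C(t)-q(c+)|$, which tends to $\Delta(c)$. This is the lower bound in (15).

For the upper bound, fix $\tau_0$. Lags $\tau\le\tau_0$ contribute $o(1)$. For $\tau\ge\tau_0$, the Markov property and (11) give
$$C(t+\tau,t)-\overline C(t)=\mathbb E_0\big[e(s(t))\cdot\big(G_{\tau_0}(s(t+\tau-\tau_0))-m_c\big)\big].$$
Its absolute value is at most
$$\sup_{u\ge t}\big(\mathbb E_0|G_{\tau_0}(s(u))-m_c|^2\big)^{1/2}.$$
By (12) and (6), this bound tends to $\sqrt{C_{\rm eq}(2\tau_0)-q(c)}$. Since $\overline C(t)\to q(c)$ and $q(c)\le C_{\rm eq}(\tau)\le C_{\rm eq}(\tau_0)$, we find
$$\limsup_{t\to\infty}A(t)\le\sqrt{C_{\rm eq}(2\tau_0)-q(c)}+C_{\rm eq}(\tau_0)-q(c).$$
Let $\tau_0\to\infty$. ∎

### The two sides of the transition

Ref. [4] distinguishes a relaxation time from an equilibrium decorrelation time. We define them with a fixed tolerance $0<\varepsilon<1$:
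$$\tau_{\rm rel}(c)=\inf\{t:\ |\overline C(u)-q(c)|\le\varepsilon\ \text{ for all }u\ge t\},$$
$$\tau_{\rm eq}(c)=\inf\{\tau:\ C_{\rm eq}(\tau)-q(c+)\le\varepsilon\}.$$
Both are finite for every $c$, by (4) and (9).

**Theorem 3.** *(a) The set $\{c:\tau_{\rm rel}(c)>t\}$ has Lebesgue measure at most $40\,h(t)/\varepsilon^4$.*

*(b) Let $c_K\in(0,1)$ have $\Delta(c_K)>\varepsilon$. There are constants $b_1,b_2,b_3>0$ such that the following holds for all small $\eta>0$.*

*On the glass side, $c=c_K+\eta$,*
$$\tau_{\rm eq}\le b_3,\qquad b_1\eta^{-2/d}\le\tau_{\rm rel}\le\exp\big(b_2\,\eta^{-(d-1)}\big).$$
*On the liquid side, $c=c_K-\eta$,*
$$\tau_{\rm rel}\le b_3,\qquad b_1\eta^{-2/d}\le\tau_{\rm eq}\le\exp\big(b_2\,\eta^{-(d-1)}\big).$$

*Proof of (a).* Take $\delta=4h(t)/\varepsilon^2$. We may assume $\delta<1/2$, since otherwise the claim is trivial. By (9), $\tau_{\rm rel}(c)\le t$ whenever $\delta\le c\le1-\delta$ and $q(c)-q(c-\delta)\le\varepsilon^2/8$. Since $\int_\delta^1[q(c)-q(c-\delta)]\,dc\le\delta$, the remaining values of $c$ have measure at most $2\delta+8\delta/\varepsilon^2\le10\delta/\varepsilon^2$. ∎

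*Proof of (b).* Write $q_0=q(c_K)$ and $q_1=q(c_K+)$.

For the bounded times, fix $\delta$ so small that $q(c_K+2\delta)-q_1\le\varepsilon/2$ and $q_0-q(c_K-2\delta)\le\varepsilon^2/8$. For $\eta\le\delta$, apply (4) at $c_K+\eta$ and (9) at $c_K-\eta$. The resulting bounds do not depend on $\eta$.

For the exponential bounds, take $\delta=\eta/2$. Apply (9) at $c_K+\eta$ and (4) at $c_K-\eta$. The intervals involved do not contain the jump, so the increments of $q$ tend to zero with $\eta$. It then suffices that $h(t)\le\varepsilon^2\eta/8$, which gives the stated bound.

For the lower bounds we use a finite-size argument of the type introduced in [12]. Let $X_c(t)$ be either $\overline C(t)$ or $C_{\rm eq}(t)$, and fix $\kappa>0$. By (2), $X_c(t)$ is within $\kappa/2$ of its value in a box of side $v(1+t)$, where $v$ depends on $\kappa$.

That value is the average of a $c$-independent function of the pinned set, with values in $[0,1]$. The laws of the pinned set at $c$ and $c_K$ have relative entropy at most $\eta^2/[c_K(1-c_K)]$ per site. Hence, for a constant $b$ depending on $\kappa$ and $c_K$,
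$$|X_c(t)-X_{c_K}(t)|\le\kappa+b\,\eta\,(1+t)^{d/2}.\tag{16}$$

Take $\kappa=(q_1-q_0-\varepsilon)/4$ and $t=b_1\eta^{-2/d}$. Choose $b_1$ so that the right side of (16) is at most $2\kappa$ for small $\eta$. At $c_K$ we know that $\overline C(t)\to q_0$ and $C_{\rm eq}\ge q_1$. On the glass side this gives
$$\overline C(t)\le q_0+3\kappa<q(c)-\varepsilon.$$
On the liquid side it gives
$$C_{\rm eq}(t)\ge q_1-2\kappa>q(c+)+\varepsilon .\qquad∎$$

Equation (16) also describes the shape of the relaxation. Just inside the glass, $\overline C(t)$ stays at the liquid value $q_0$ throughout $1\ll t\ll\eta^{-2/d}$, and only later rises to $q(c)\simeq q_1$. This is the finite-dimensional counterpart of the two-step curves found in [4] near the dynamic spinodal.

### Optimality of the exponent

The power of $\log t$ in Theorem 3(a) cannot be improved in this class of models. We show this by adapting Schonmann's restricted-ensemble argument [13], with the pins in place of a weak field.

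**Proposition 2.** *Consider the nearest-neighbor Ising ferromagnet at sufficiently large $\beta$. Draw $\bar s$ from the plus phase, and take $\zeta\equiv-1$ and $\varepsilon=1/2$. Then $\log\tau_{\rm rel}(c)\asymp c^{-(d-1)}$ as $c\to0$.*

*Proof.* The upper bound is (9) with $\delta=c/2$, since $q(c)-q(c/2)\to0$.

For the lower bound we estimate the probability that $s_0(t)=+1$. By monotonicity of the dynamics we may set all pins to $+1$. By (2), at a cost of $1/20$ we may work in a box $\Lambda$ of side $K(1+t)$ with exterior $-1$.

A *hull* is a connected cluster of plus spins with its holes filled. Let $\partial X$ be the edge boundary of a set $X$. Put $V=(\beta e^{-4d\beta}/c)^d$ and $k=V^{(d-1)/d}-1$. Let $\mathcal R$ be the set of configurations whose hulls all have at most $V$ sites. This set is preserved when plus spins are changed to minus.

The isoperimetric inequality reads $|\partial X|\ge2d|X|^{(d-1)/d}$. It shows that $\mathcal R$ can be empty only if the pins contain a connected cluster of more than $k$ sites. For small $c$ this has probability at most $|\Lambda|e^{-k}$. Outside this event, let $\pi_{\mathcal R}$ be the Boltzmann law conditioned on $\mathcal R$.

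Suppose a configuration in $\mathcal R$ has a hull $X$, and reverse all free spins in $X$. This map is injective for given $X$. It stays in $\mathcal R$, because the new plus clusters lie inside $X$. It lowers $\beta H$ by at least $2\beta|\partial X|-4d\beta|X\cap P|$. Averaging over the pins gives
$$\mathbb E_0\,\pi_{\mathcal R}(X\text{ is a hull})\le\exp\big(-2\beta|\partial X|+ce^{4d\beta}|X|\big)\le e^{-\beta|\partial X|},$$
where we used $|X|\le V^{1/d}|\partial X|$.

At most $K_d^{\,j}$ hulls with $|\partial X|=j$ contain a given site, with $K_d$ depending only on $d$. So for large $\beta$, the origin lies in a hull with averaged probability at most $1/20$. Similarly, some hull has $|\partial X|\ge k$ with averaged probability at most $|\Lambda|e^{-k}$.

A single flip can leave $\mathcal R$ only by joining at most $2d$ clusters into one whose hull exceeds $V$. Each boundary edge of the new hull touches the flipped site or bounds one of the old hulls. By isoperimetry, one of the old hulls has $|\partial X|\ge k$.

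Now run the dynamics from $\pi_{\mathcal R}$, rejecting moves that leave $\mathcal R$. This process is stationary, and it dominates the quenched process until the first rejection. The mean number of rejections before time $t$ is at most $t|\Lambda|^2e^{-k}$. Therefore
$$\mathbb P(s_0(t)=+1\mid0\notin P)\le\tfrac1{10}+\big(t|\Lambda|^2+|\Lambda|\big)e^{-k}.$$

At $t=e^{k/(2d+2)}$, the last term tends to zero as $c\to0$. For large $\beta$ we also have $\mathbb P(\bar s_0=-1)\le1/20$. Hence $\overline C(t)\le1/4$ while $q(c)\ge(19/20)^2$, so $\tau_{\rm rel}\ge t$. Since $k\asymp c^{-(d-1)}$, the claim follows. ∎

In this example, $\{c:\tau_{\rm rel}(c)>t\}$ contains an interval of length proportional to $(\log t)^{-1/(d-1)}$.

## Discussion and Conclusion

The mean-field aging region of [4] cannot survive in any model of the class considered here. Everlasting aging occurs exactly at the jumps of the static overlap, so at each temperature it is confined to a countable set of pinned fractions. Finite dimensionality enters through the small surface-to-volume ratio of large boxes. Pinning enters through Lemma 2, which selects the state that is reached. Without pins, the Ising ferromagnet of Proposition 2 would remain in the minus phase forever.

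The behavior on the line is unusual. Every local one-time observable converges to its equilibrium value, and so does the correlation function at every fixed lag. Yet the system keeps aging: its correlation function develops a plateau at the glass overlap $q_1$ and, at any finite age, eventually falls to a value that tends to the liquid overlap $q_0$. The equilibration test used in simulations [14] compares the long-time limits of $\overline C$ and $C_{\rm eq}$. These limits agree everywhere except at an RPGT.

Theorem 3 confirms the prediction of [4] that, just inside the glass, equilibrium fluctuations decorrelate quickly while relaxation from a quench is slow. It adds that the two times exchange roles across the line. At fixed tolerance, $\overline C$ relaxes in bounded time as the transition is approached from the liquid, although $\tau_{\rm eq}$ diverges. The upper bound on the diverging times has the generalized Vogel–Fulcher form with exponent $d-1$. In three dimensions this is the value 2 that [4] quotes for the unpinned liquid.

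Several questions remain open. Near an RPGT at $c_K>0$, our lower bound on the diverging times is only a power law, and Proposition 2 shows that the exponent $d-1$ is attained only in the limit $c\to0$. We have not shown that the final rise of $\overline C$ is sudden, as the nucleation picture of [4] suggests. Particles in the continuum, conserved dynamics and hard constraints are also outside our assumptions.
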